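\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathbf}
\newcommand{\wti}{\widetilde}
\newcommand{\area}{\mathrm{Area}}
\newcommand{\spt}{\operatorname{spt}}

\title[Generic density of free boundaries]{A simpler proof of the generic density of free boundaries of minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z.~Wang proved that for a $C^\infty$-generic metric on a compact manifold with boundary $(M^{n+1},\partial M)$, $3\leq n+1\leq 7$, the boundaries of the properly embedded free boundary minimal hypersurfaces are dense in $\partial M$. We give a proof that needs no Weyl law, no Morse index estimate, no compactness theorem and no bumpy metric theorem.
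\end{abstract}

\maketitle

\section{Introduction}
Li and Zhou \cite{LZ} extended the min-max theory of Almgren, Pitts and Schoen-Simon to compact manifolds with boundary. The minimal hypersurfaces produced by their theory may be closed, so one is led to ask:

\begin{question}
When does $M$ contain a free boundary minimal hypersurface whose boundary is non-empty, and where in $\partial M$ can that boundary be found?
\end{question}

For generic metrics, Guang, Li, Wang and Zhou \cite{GLWZ} found such boundaries near every strictly mean convex point of $\partial M$. Z.~Wang \cite{Wang} then removed the curvature assumption. The purpose of this paper is to simplify the proof of that result.

\begin{theorem}[Z.~Wang]\label{thm:main}
Let $M^{n+1}$ be a compact manifold with boundary, $3\leq n+1\leq 7$. There is a residual set of metrics, in the $C^\infty$ topology, for which every non-empty open subset of $\partial M$ meets the boundary of a smooth, compact, properly embedded free boundary minimal hypersurface.
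\end{theorem}

The proof in \cite{Wang} follows the scheme of Irie, Marques and Neves \cite{IMN}. Beyond the existence theorem of Li and Zhou, it relies on the Weyl law for the widths $\omega_k$ \cite{LMN}, on the bumpy metric theorem \cite{Whi,ACS}, on a countability theorem for bumpy metrics, and on the realization of $\omega_k$ by minimal hypersurfaces. The last two rest on the index and compactness theory in \cite{GLWZ}. The equivariant extension by T.~Wang \cite{TW} also goes through a Weyl law and a compactness theorem.

None of these results is used here. From min-max theory we take only the existence theorem for one homotopy class and the standard approximation of sweepouts by mass-continuous ones. Everything else is proved below from textbook facts.

\vspace{0.5em}
Here is the idea. As in \cite{Wang}, we push $\partial M$ slightly inward along a given open set $V$, but we start from an arbitrary metric. Suppose that no free boundary ever appears on the dent. Then the width of each homotopy class remains a sum of areas of minimal hypersurfaces of the original manifold. By Sard's theorem these sums form a null set, so all the widths stay constant. The dent, however, removes a ball, and one parameter of any sweepout can be spent on bisecting that ball. This forces $\omega_k$ to grow linearly in $k$, which zero sets of polynomials show to be false.

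\vspace{0.5em}
The individual tools have precedents. Sard's theorem is used in this way by Irie \cite[Section 2.1]{Irie} for Reeb orbits, and Y.~Li \cite{Li} pointed out that the scheme of \cite{IMN} only needs the set of areas to have empty interior. Song \cite{Song} observed that density can be proved without the Weyl law, and Lemma \ref{lem:drop} is a version of this observation for domains. Both halves of its proof go back to Gromov \cite{Gro} and Guth \cite{Guth}, and Marques and Neves \cite{MN} used Lusternik-Schnirelmann theory against sublinear growth to produce minimal hypersurfaces. The two perturbations in Claim \ref{claim:persist} are those of \cite[Proposition 7.7]{GLWZ} and \cite[Proposition 2.3]{IMN}. Our contribution is to combine these ideas so that the four results listed above drop out.

\section{Preliminaries}
Since the components of $M$ can be treated separately, we assume that $M$ is connected and $\partial M\neq\emptyset$. We regard $M$ as a domain in a closed manifold $\wti M$, to which metrics are extended when necessary.

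A \emph{free boundary minimal hypersurface} (FBMH) of $(M,g)$ is a smooth, compact, connected, embedded minimal hypersurface $\Sigma\subset M$ whose boundary, possibly empty, lies in $\partial M$, and which is orthogonal to $\partial M$ along $\partial\Sigma$. It may be one-sided, and its interior may touch $\partial M$. It is \emph{properly embedded} if $\Sigma\cap\partial M=\partial\Sigma$. Allowing repetitions, we put
\[
\mc C(g)=\Big\{\sum_{j=1}^m\area_g(\Sigma_j)\ :\ m\geq0,\ \ \Sigma_1,\dots,\Sigma_m\text{ are FBMHs of }(M,g)\Big\}.
\]

\subsection{Geometric measure theory}
We follow \cite[Section 2]{LMN} and \cite[Sections 3 and 4]{GLWZ}, with the numbering of the arXiv versions. Let $\mc Z(M)$ be the component of $0$ in the space of relative $n$-cycles mod $2$, with the flat topology. Its elements are the relative boundaries $\partial\Omega$ of sets $\Omega\subset M$ of finite perimeter. The mass $\mf M_g(\partial\Omega)$ is the perimeter of $\Omega$ in the interior of $M$. With the $L^1$ topology on sets, $\Omega\mapsto\partial\Omega$ is a double cover whose deck transformation is $\Omega\mapsto M\setminus\Omega$. The class of this cover is the generator $\bar\lambda$ of $H^1(\mc Z(M);\mb Z_2)$.

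\begin{definition}
A \emph{$k$-sweepout} is a continuous map $\Phi$ from a finite cubical complex $X$ to $\mc Z(M)$ such that $\Phi^*\bar\lambda^k\neq0$ and the mass of $\Phi(x)$ in balls of radius $r$ tends to $0$ uniformly as $r\to0$. The \emph{$k$-width} $\omega_k(M;g)$ is the infimum of $\sup_x\mf M_g(\Phi(x))$ over all $k$-sweepouts.
\end{definition}

The $\mf F$-topology is that of simultaneous flat and varifold convergence. The \emph{homotopy class} $\Pi$ of an $\mf F$-continuous map $\Phi:X\to\mc Z(M)$ consists of the $\mf F$-continuous maps that are homotopic to $\Phi$ in the flat topology. It does not depend on $g$. Its width is
\[
\mf L(\Pi;g)=\inf_{\Psi\in\Pi}\,\sup_{x\in X}\mf M_g(\Psi(x)).
\]
If $a^{-2}g\leq g'\leq a^2g$, then masses change by a factor between $a^{-n}$ and $a^n$. Hence $\mf L(\Pi;g)$ is continuous in $g$.

Mass-continuous $k$-sweepouts suffice to compute $\omega_k$ \cite[Corollary 2.13]{LMN}, and $\mf F$-continuous maps do not concentrate mass \cite[Lemma 4.3]{GLWZ}. Therefore
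\begin{equation}\label{eq:inf}
\omega_k(M;g)=\inf\{\mf L(\Pi;g):\Pi\text{ is the class of an $\mf F$-continuous $k$-sweepout}\}.
\end{equation}

The one deep result that we need is the following.

\begin{theorem}[Min-max theorem, Li-Zhou \cite{LZ}]\label{thm:minmax}
If $3\leq n+1\leq7$, then $\mf L(\Pi;g)\in\mc C(g)$ for every smooth metric $g$ and every homotopy class $\Pi$.
\end{theorem}

For this formulation see \cite[Theorems 2.1 and 4.5]{GLWZ}. The index bound, which is added there in a separate step, plays no role for us.

\subsection{Auxiliary lemmas}
The first lemma takes the place of the Weyl law.

\begin{lemma}\label{lem:drop}
If $N\subsetneq M$ is a compact connected smooth domain, then $\omega_k(N;g)\neq\omega_k(M;g)$ for some $k$.
\end{lemma}

\begin{proof}
Fix a small ball $B$ in the interior of $M$, disjoint from $N$, and write $|\cdot|$ for volume. We first find $c>0$ such that
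\begin{equation}\label{eq:LS}
\omega_{k+1}(M;g)\geq\omega_k(N;g)+c\qquad\text{for all }k\geq1.
\end{equation}
Let $\Phi:X\to\mc Z(M)$ be a $(k+1)$-sweepout and let $\lambda=\Phi^*\bar\lambda$. The function
\[
f(x)=\min\{|B\cap\Omega|,|B\setminus\Omega|\},\qquad\text{where }\partial\Omega=\Phi(x),
\]
is continuous. Subdivide $X$ so that $f$ oscillates by less than $|B|/4$ on each closed cell. Let $Y$ be the union of the closed cells on which $f$ attains the value $|B|/2$, and let $Y'$ be the union of the other closed cells.

Over $Y'$ we can lift $\Phi$ to the double cover by choosing the set $\Omega$ that fills less than half of $B$. Thus $\lambda|_{Y'}=0$. Since $\lambda^{k+1}\neq0$ on $X=Y\cup Y'$, it follows that $\lambda^k|_Y\neq0$. The restriction map $\partial\Omega\mapsto\partial(\Omega\cap N)$ from $\mc Z(M)$ to $\mc Z(N)$ is continuous and respects the double covers, so it turns $\Phi|_Y$ into a $k$-sweepout of $N$. For $x\in Y$ we have $f(x)>|B|/4$. By the relative isoperimetric inequality, $\Phi(x)$ then has mass at least $c=c(B,g)>0$ in $B$, and the restriction discards this mass. This proves \eqref{eq:LS}.

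If the lemma were false, \eqref{eq:LS} would give $\omega_k(M;g)\geq(k-1)c$ for all $k$. To rule this out, triangulate $M$ smoothly and identify each $(n+1)$-simplex with a fixed simplex in $\mb R^{n+1}$. For a non-zero polynomial $P$ of degree at most $d\geq1$, let $\Omega_P\subset M$ be the set given by $\{P>0\}$ in each simplex. Its boundary lies in the union of the $n$-skeleton and the zero sets of $P$. Almost every line contains at most $d$ zeros of $P$, so by Crofton's formula $\partial\Omega_P$ has mass at most $Cdr^n$ in any ball of radius $r$, where $C$ is independent of $d$.

Zero sets have no volume, so $P\mapsto\Omega_P$ is continuous and $\Omega_{-P}=M\setminus\Omega_P$ almost everywhere. Hence $[P]\mapsto\partial\Omega_P$ is a $k$-sweepout with domain $\mb{RP}^k$, where $k=\binom{d+n+1}{n+1}-1\geq d^2/2$. We obtain $(d^2/2-1)c\leq\omega_k(M;g)\leq C'd$, which fails for large $d$.
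\end{proof}

Next we recall the usual description of the hypersurfaces near an FBMH $\Sigma$ of $(M,g)$; compare \cite{Whi,ACS}. Let $E$ be the exponential map of an auxiliary metric on $\wti M$ for which $\partial M$ is totally geodesic, restricted to short vectors in the $g$-normal bundle of $\Sigma$. Then $E$ is an embedding, and it maps the fibers over $\partial\Sigma$ into $\partial M$. A small normal section $u$ therefore has a graph $\Sigma_u=\{E(x,u(x)):x\in\Sigma\}\subset\wti M$ with $\partial\Sigma_u\subset\partial M$.

For a metric $h$, put $A_h(u)=\area_h(\Sigma_u)$. Integration by parts gives
\[
dA_h(u)[v]=\int_\Sigma\langle H_h(u),v\rangle+\int_{\partial\Sigma}\langle B_h(u),v\rangle,
\]
where the measures and inner products are those of $g$. Fix $\alpha\in(0,1)$. The Euler-Lagrange operator $\mc E_h=(H_h,B_h)$ is a smooth map from a neighborhood of $0$ in $C^{2,\alpha}(\Sigma)$ to $C^{0,\alpha}(\Sigma)\times C^{1,\alpha}(\partial\Sigma)$, all of these being spaces of normal sections. It vanishes at $u$ exactly when $\Sigma_u$ is minimal for $h$ and orthogonal to $\partial M$ along its boundary. By the second variation formula,
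\begin{equation}\label{eq:J}
J v:=D\mc E_g(0)v=(-\Delta v-qv,\ \nabla_\eta v-bv),
\end{equation}
where $q$ and $b$ are smooth functions and $\eta$ is the outward conormal. This is a compact perturbation of $(-\Delta+1,\nabla_\eta)$, which is invertible by Schauder theory. So $J$ is Fredholm of index zero.

The second lemma takes the place of the bumpy metric and countability theorems.

\begin{lemma}\label{lem:null}
For every smooth metric $g$, the set $\mc C(g)$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Let $\Sigma$ be an FBMH, and let $\pi$ be a bounded projection onto the range of $J$. The derivative of $\pi\circ\mc E_g$ at $0$ is surjective with finite-dimensional kernel. Near $0$, the zero set of $\pi\circ\mc E_g$ is thus a smooth finite-dimensional manifold $Z$. Every FBMH sufficiently $C^3$-close to $\Sigma$ is a graph $\Sigma_u$ with $u$ small and $\mc E_g(u)=0$. Then $u\in Z$ and $dA_g(u)=0$, so the area of $\Sigma_u$ is a critical value of the smooth function $A_g|_Z$.

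There are only countably many compact $n$-manifolds $S$ with boundary, up to diffeomorphism. For each $S$, the embeddings $S\to\wti M$ whose image is an FBMH form a separable metric space in the $C^3$ topology, so countably many of the neighborhoods above cover them. We get countably many smooth functions $a_i:Z_i\to\mb R$ on finite-dimensional manifolds such that the area of every FBMH is a critical value of some $a_i$. Each non-zero element of $\mc C(g)$ is then a critical value of one of the countably many functions
\[
Z_{i_1}\times\dots\times Z_{i_m}\to\mb R,\qquad(z_1,\dots,z_m)\mapsto a_{i_1}(z_1)+\dots+a_{i_m}(z_m).
\]
Sard's theorem finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Write $\mc M$ for the space of smooth metrics on $M$ with the $C^\infty$ topology. Given a non-empty open set $V\subset\partial M$, let $\mc M_V\subset\mc M$ consist of the metrics that admit a properly embedded FBMH $\Sigma$ with $\partial\Sigma\cap V\neq\emptyset$.

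\begin{proposition}\label{prop:dense}
The interior of $\mc M_V$ is dense in $\mc M$.
\end{proposition}

\begin{proof}
Call a vector field \emph{inward} if along $\partial M$ it is a non-negative multiple of the inner normal. For positive times, the flow of such a field embeds $M$ into itself, and it carries every point of $M$ into the interior, except for the zeros of the field on $\partial M$.

Let $g\in\mc M$ be arbitrary. Choose an inward field $W$ with $\spt W\cap\partial M\subset V$ and $W(p)\neq0$ for some $p\in V$. Let $F_t$ be its flow and set $g_t=F_t^*g$ for $t\geq0$. Then $g_t\to g$ smoothly as $t\to0$, and $p\notin F_t(M)$ for $t>0$. The proposition follows from the next two claims, the second being applied to $g_t$.

\begin{claim}\label{claim:dent}
For every $\delta>0$ there is $t\in[0,\delta]$ such that $(M,g_t)$ has an FBMH whose boundary meets $V$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:dent}]
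Assume the contrary, and let $\Sigma$ be an FBMH of $(M,g_t)$ with $t\in[0,\delta]$. Since $\partial\Sigma$ misses $\spt W$, the isometric embedding $F_t:(M,g_t)\to(M,g)$ is the identity near $\partial\Sigma$. So $F_t(\Sigma)$ is an FBMH of $(M,g)$ with the same area. This shows that $\mc C(g_t)\subset\mc C(g)$.

By Theorem \ref{thm:minmax}, for each class $\Pi$ the continuous function $t\mapsto\mf L(\Pi;g_t)$ maps $[0,\delta]$ into $\mc C(g)$. By Lemma \ref{lem:null} it is constant. Now \eqref{eq:inf} gives
\[
\omega_k(M;g)=\omega_k(M;g_\delta)=\omega_k(F_\delta(M);g)\qquad\text{for all }k,
\]
which contradicts Lemma \ref{lem:drop}.
\end{proof}

\begin{claim}\label{claim:persist}
If a metric $g$ has an FBMH $\Sigma$ with $\partial\Sigma\cap V\neq\emptyset$, then $g$ is a limit of interior points of $\mc M_V$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:persist}]
By orthogonality, the touching set $T=(\Sigma\cap\partial M)\setminus\partial\Sigma$ stays away from $\partial\Sigma$ and is compact. Take an inward field on $\wti M$ that vanishes near $\partial\Sigma$ and has no zero on $T$, and let $G_s$ be its flow. For $s>0$, the hypersurface $G_s(\Sigma)$ is a properly embedded FBMH for the metric $(G_s)_*g$ on $M$, with the same boundary as $\Sigma$. These metrics tend to $g$ as $s\to0$. We may therefore assume that $\Sigma$ is properly embedded. In that case $E$ parametrizes a neighborhood of $\Sigma$ in $M$, and all small graphs $\Sigma_u$ are properly embedded in $M$.

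Choose $\rho\in C^\infty(M)$ with $\rho(E(x,v))=|v|^2$ for small $v$, and let $g^\epsilon=e^{2\epsilon\rho/n}g$. This multiplies the area element of $\Sigma_u$ by $e^{\epsilon|u|^2}$, so
\[
A_{g^\epsilon}(u)=A_g(u)+\epsilon\int_\Sigma|u|^2+O(\|u\|_{C^1}^3).
\]
Hence $\mc E_{g^\epsilon}(0)=0$ and $D\mc E_{g^\epsilon}(0)v=Jv+(2\epsilon v,0)$. The self-adjoint Robin problem \eqref{eq:J} has discrete spectrum. For all small $\epsilon>0$ the operator $D\mc E_{g^\epsilon}(0)$ is thus injective, and it is invertible because its index is zero.

Fix such an $\epsilon$. Both $\mc E_h(u)$ and $D\mc E_h(u)$ are continuous in $(h,u)\in\mc M\times C^{2,\alpha}$. By the implicit function theorem, for every $h$ near $g^\epsilon$ there is a solution $u_h$ of $\mc E_h(u_h)=0$, and $u_h\to0$ as $h\to g^\epsilon$. It is smooth by elliptic regularity. So for $h$ close to $g^\epsilon$, the graph $\Sigma_{u_h}$ is a properly embedded FBMH of $(M,h)$ whose boundary meets the open set $V$. Thus $g^\epsilon$ is an interior point of $\mc M_V$, and $g^\epsilon\to g$ as $\epsilon\to0$.
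\end{proof}

This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ range over a countable base of non-empty open subsets of $\partial M$. By Proposition \ref{prop:dense}, the interiors of the sets $\mc M_V$ have a residual intersection. Every metric in this intersection has the required property.
\end{proof}

\end{document}
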